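# The sharp sampling threshold for Krylov–Safonov estimates on random data clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo, Blanc and Parviainen proved a Hölder estimate for functions satisfying Pucci-type inequalities on the $\varepsilon$-graph of $n$ random points in $\mathbb R^N$, provided $n\varepsilon^{3N+4}\gtrsim\log n$. We prove it under the condition $n\varepsilon^{N+2}\gtrsim1$, with no logarithm, for a larger extremal class, and with a failure probability of optimal exponential order. We also prove a Harnack inequality with no error term. The threshold is sharp: if $n\varepsilon^{N+2}\to0$, bounded solutions have no common asymptotic modulus of continuity. This holds for the larger class in every dimension $N\ge2$, and for the original class in dimensions two and three, in a polynomial range below the threshold.

## 1. Introduction

### 1.1. Setting

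Let $N\ge2$ (for $N=1$ see Section 5) and let $\Omega\subset\mathbb R^N$ be bounded and open. Let $\phi$ be a Lipschitz probability density on $\Omega$ with $0<\phi_0\le\phi\le\phi_1$, and let $X=\{Z_1,\dots,Z_n\}$ be an i.i.d. sample from $\phi$. Fix $\beta\in(0,1]$, $\alpha=1-\beta$ and $\Lambda,\tau\ge1$, and let $0<\varepsilon\le1/\tau$.

Balls are open. Maxima, minima and oscillations over a set are taken over the data points in it. Unless stated otherwise, $C,c>0$ depend only on $N,\beta,\Lambda,\tau,\phi_0,\phi_1$ and the Lipschitz constant of $\phi$.

Let $P_x$ be the uniform distribution on $X\cap B_\varepsilon(x)$, and write $Pu(x)=\int u\,dP_x$. The maximal operator of [1] is
$$
\mathcal L^+u(x)=\frac1{\varepsilon^2}\Big(\alpha\max_{(y,y')}\frac{u(y)+u(y')}2+\beta Pu(x)-u(x)\Big).
$$
The maximum is over *admissible pairs*: $y,y'\in X$ with $|y-x|<\Lambda\varepsilon$ and $|y+y'-2x|<\tau\varepsilon^2$. The pair $(x,x)$ is always admissible.

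We also allow all nearly centred steps. Let $\mathcal A(x)$ be the set of probability measures $\nu$ on $X\cap B_{2\Lambda\varepsilon}(x)$ with $|\int(y-x)\,d\nu(y)|\le\tau\varepsilon^2$, and put
$$
\mathcal M^+u(x)=\frac1{\varepsilon^2}\Big(\alpha\max_{\nu\in\mathcal A(x)}\int u\,d\nu+\beta Pu(x)-u(x)\Big).
$$
Define $\mathcal L^-$ and $\mathcal M^-$ with minima. Let $\mathcal S_{\mathcal M}(\rho,U)$ be the class of $u:X\to\mathbb R$ with
$$
\mathcal M^+u\ge-\rho,\qquad \mathcal M^-u\le\rho\qquad\text{on }X\cap U,
$$
and define $\mathcal S_{\mathcal L}(\rho,U)$ likewise. Since $\mathcal M^-\le\mathcal L^-\le\mathcal L^+\le\mathcal M^+$, we have $\mathcal S_{\mathcal L}\subset\mathcal S_{\mathcal M}$. Throughout,
$$
D=n\varepsilon^N,\qquad \ell=\varepsilon\sqrt D=(n\varepsilon^{N+2})^{1/2}.
$$

### 1.2. Known results

To my knowledge, the best previous result for these inequalities is that of Arroyo, Blanc and Parviainen [1, Theorem 4.4]. For small $\varepsilon$, with probability at least $1-2n\exp(-cn\varepsilon^{3N+4})$, every $u\in\mathcal S_{\mathcal L}(\rho,B_{2R})$ satisfies
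$$|u(x)-u(y)|\le C(|x-y|^\gamma+\varepsilon^\gamma)\quad\text{in }B_R,$$
where $C$ also depends on $R$, $\rho$ and $\|u\|_\infty$. This requires $n\varepsilon^{3N+4}\gtrsim\log n$.

Better ranges are known for particular equations.

- Calder [8] proved Hölder estimates for a game-theoretic $p$-Laplacian with $p>N$, when $n\varepsilon^{\max\{N+4,\,3N/2\}}\gtrsim\log n$.
- Calder, García Trillos and Lewicka [9] proved Lipschitz estimates for the graph Laplacian when $n\varepsilon^{N+4}\gtrsim\log n$.
- Armstrong and Venkatraman [4] proved large-scale regularity for the graph Laplacian on Poisson clouds down to the percolation threshold. Their method uses the variational structure, which the extremal inequalities lack.

### 1.3. New results

**Theorem 1.** There are $\gamma\in(0,1)$, depending only on $N,\beta,\Lambda,\phi_1/\phi_0$, and an event of probability at least
$$1-C\varepsilon^{-N}\exp(-cn\varepsilon^N)$$
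on which the following holds for all balls $B_{2R}=B_{2R}(x_0)\subset\Omega$ with $R\le1$, all $\rho\ge0$ and all $u\in\mathcal S_{\mathcal M}(\rho,B_{2R})$.

(a) With $r=\min\{R,\ell\}$, for all $x,y\in X\cap B_R$,
$$
|u(x)-u(y)|\le C\Big(\frac{|x-y|+\varepsilon}{r}\Big)^{\gamma}\Big(\operatorname*{osc}_{B_{2R}}u+r^2\rho\Big).\tag{1.1}
$$

(b) If $u\ge0$ in $B_{2R}$ and $C\varepsilon\log(2+D)\le R\le\ell$, then
$$
\max_{B_R}u\le C\Big(\min_{B_R}u+R^2\rho\Big).
$$

Suppose $n\varepsilon^{N+2}\ge\kappa$ for some fixed $\kappa>0$, however small. Then $r\ge\min\{1,\sqrt\kappa\}R$ and $\varepsilon^{-N}\le(D/\kappa)^{N/2}$. So the estimate of [1] holds with probability at least $1-C_\kappa e^{-cn\varepsilon^N}$, with an exponent independent of $\kappa$. In the plane, for example, the required sample size drops from order $\varepsilon^{-10}\log(1/\varepsilon)$ to order $\varepsilon^{-4}$.

**Theorem 2.** Let $\alpha>0$, let $B\subset\Omega$ be a ball, and let $\varepsilon=\varepsilon_n$ satisfy $n\varepsilon^{N+2}\to0$. There are deterministic $r_n,\rho_n\to0$ such that, with probability tending to one, there are $u\in\mathcal S_{\mathcal M}(\rho_n,\Omega)$ and $x,y\in X\cap B$ with
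$$
0\le u\le1,\qquad |x-y|\le r_n,\qquad u(x)=1,\qquad u(y)=0.
$$
If in addition
$$n\varepsilon^{3N/2}\ge(\log n)^{9N},\tag{1.2}$$
which is possible when $N=2,3$, then $u$ can be taken in $\mathcal S_{\mathcal L}(\rho_n,\Omega)$.

Thus, for $\alpha>0$, a uniform asymptotic Hölder estimate for $\mathcal S_{\mathcal M}$ holds with probability tending to one **if and only if** $\liminf n\varepsilon^{N+2}>0$. For $N=2,3$ this condition cannot be weakened for the operators of [1] either. Section 5 shows that the length $\ell$ and the exponent $n\varepsilon^N$ in Theorem 1 are also optimal.

For $N\ge4$ I do not claim necessity for the smaller class $\mathcal S_{\mathcal L}$. However, $n\varepsilon^{2N}\le n\varepsilon^{N+2}$, so Theorem 1 covers the whole range in which a typical neighbour belongs to an admissible pair.

### 1.4. Method

The proof in [1] compares $P$ with a continuum average in total variation, to accuracy $\varepsilon^2$. We make no such comparison. We need only point counts up to constant factors and a bound on the drift of $P$. Measuring the drift in the critical norm $L^N$ removes the logarithm. For Theorem 2, a controller dilutes the random drift wherever it points outward. This creates a net inward drift, and hence a trap.

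Section 2 follows the scheme of Krylov and Safonov [10], as presented in [7]. Discrete Aleksandrov–Bakelman–Pucci (ABP) estimates on meshes are due to Kuo and Trudinger [11], and versions at scale $\varepsilon$ appear in [1, 3]. For PDEs, drifts in $L^N$ were treated by Safonov [13]. The deduction of a Harnack inequality from a Hölder estimate follows the idea of [2, 12].

## 2. Deterministic estimates

Let $Y\subset\mathbb R^N$ be finite; extrema in this section are over points of $Y$. A *cell* is a set $k+[0,1)^N$ with $k\in\mathbb Z^N$. Two cells are *near* if their indices differ by at most $N+1$ in each coordinate. A *cube* is a half-open cube that is a union of cells. Write $\langle g\rangle_q$ for the mean of $g$ over $Y\cap q$, and
$$
\|f\|_E=\Big(\sum_{q}\max_{Y\cap E\cap q}|f|^N\Big)^{1/N},
$$
where the sum is over cells and an empty maximum is $0$.

Let $U$ be a ball. For $x\in Y\cap U$ let $K_x$ be a probability measure on $Y$. Put $Kg(x)=\int g\,dK_x$ and $b(x)=\int(y-x)\,dK_x(y)$. We assume the following, with $L\ge1$ and $\theta\in(0,1]$.

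- **(K1)** $K_x$ is supported in $B_L(x)$.
- **(K2)** Every cell contained in $U$ meets $Y$. If $x\in Y\cap U$ and $q$ is near the cell of $x$, then $q$ meets $Y$, and $K_x(\{y\})\ge\theta/\#(Y\cap q)$ for all $y\in Y\cap q$.
- **(K3)** $\|b\|_U\le\delta$.

These hypotheses pass to smaller balls. In this section all constants depend only on $N,L,\theta$. This includes the small number $\delta\in(0,1]$, which is fixed in Lemmas 2.1 and 2.2. No constant depends on the number of points per cell.

Let $q$ be the cell of $x\in Y\cap U$, and let $a$ be affine with gradient $p$. Choose $i$ with $|p_i|=|p|_\infty$ and let $q'=q+(N+1)e_i$. The barycentres of $Y\cap q'$ and $Y\cap q$ differ by $(N+1)e_i$ plus a vector of sup-norm less than $1$. Hence $|\langle a\rangle_{q'}-\langle a\rangle_q|\ge|p|_\infty$, and
$$
|p|\le2\sqrt N\max_{q'\text{ near }q}|\langle a\rangle_{q'}|.\tag{2.1}
$$
By (K2), Jensen's inequality and (2.1), every unit vector $e$ satisfies
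$$
\int(e\cdot(y-x))^2\,dK_x(y)\ge\frac{\theta}{4N}.\tag{2.2}
$$

**Lemma 2.1 (ABP estimate).** Let $R\ge L$ and $B_R(z)\subset U$. Suppose $w\ge0$ in $B_{R+L}(z)\setminus B_R(z)$ and $\min_{B_R(z)}w\le-1$. If $Kw-w\le g$ on $E=\{x\in Y\cap B_R(z):w(x)<0\}$, then $R\|g\|_E\ge c$.

*Proof.* Put $m=1/(4R)$. For $|p|<m$, let $x_p$ minimize $w(y)-p\cdot(y-z)$ over $Y\cap B_{R+L}(z)$. The linear term has modulus less than $1/2$. So $w(x_p)<0$, and therefore $x_p\in E$.

The function $h_p(y)=w(y)-w(x_p)-p\cdot(y-x_p)$ is nonnegative on the support of $K_{x_p}$. If $x_p$ lies in the cell $q$, then
$$
Kh_p(x_p)\le t_q:=\max_{E\cap q}(|g|+m|b|).
$$
By (K2), $0\le\langle h_p\rangle_{q'}\le t_q/\theta$ for every $q'$ near $q$.

If $x_p$ and $x_{p'}$ both lie in $q$, apply (2.1) to the affine function $h_p-h_{p'}$. This gives $|p-p'|\le Ct_q$. Thus $B_m(0)$ is covered by closed balls of radii $Ct_q$, one for each cell. Comparing volumes,
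$$
m\le C\Big(\sum_qt_q^N\Big)^{1/N}\le C\|g\|_E+C\delta m.
$$
Take $\delta\le1/(2C)$. ∎

Put $\Gamma=3\sqrt N+L$.

**Lemma 2.2.** There are $M>1$ and $\mu\in(0,1)$ with the following property. Let $Q$ be a cube with side $s$ and centre $z$, with $B_{\Gamma s}(z)\subset U$. Suppose $u\ge0$ and $Ku-u\le f$ in $U$, $s\|f\|_U\le\delta$, and $\min_{3Q}u\le1$. Then $\min_qu\le M$ for at least $\mu s^N$ cells $q\subset Q$.

*Proof.* Choose $k>0$ with $(k+2)\theta/(4N)\ge L^2+1$. For a sufficiently large $A$, fix $\psi\in C^\infty(\mathbb R^N)$ with $\psi\ge2$ on $B_{2\sqrt N}$ and
$$
\psi(\xi)=A\big(|\xi|^{-k}-(3\sqrt N)^{-k}\big)\qquad\text{for }|\xi|\ge\tfrac14.
$$
In the latter region,
$$D^2\psi(\xi)=Ak|\xi|^{-k-2}\big((k+2)|\xi|^{-2}\xi\otimes\xi-I\big).$$
By (K1) and (2.2), $\int(y-x)^TD^2\psi(\xi)(y-x)\,dK_x(y)\ge c$ whenever $\frac14\le|\xi|\le3\sqrt N$.

Let $\Psi(x)=\psi((x-z)/s)$ and $R=3\sqrt N s$. The third-order Taylor remainder of $\Psi$ over one step is $O(s^{-3})$. So there is $s_0\ge L$ such that, for $s\ge s_0$,
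$$
K\Psi-\Psi\ge-Cs^{-1}|b|-Cs^{-2}\mathbf 1_Q\qquad\text{in }B_R(z).
$$
Apply Lemma 2.1 to $w=u-\Psi$, with $g=|f|+Cs^{-1}|b|+Cs^{-2}\mathbf 1_Q$. We get
$$
c\le C\delta+Cs^{-1}\big(\#\{q\subset Q:q\cap E\ne\emptyset\}\big)^{1/N}.
$$
On $E$ we have $u<\sup\psi$. For small $\delta$, this proves the lemma when $s\ge s_0$.

Now let $s<s_0$. If $q,q'\subset3Q$ are near, the inequality for $u$ at a minimum point in $q$ gives
$$
\theta\min_{q'}u\le\theta\langle u\rangle_{q'}\le\min_qu+1.\tag{2.3}
$$
At most $3s_0$ applications of (2.3) give $\min_qu\le C$ for every $q\subset Q$. ∎

**Proposition 2.3 (weak Harnack inequality).** There is $\sigma>0$ with the following property. Let $Q$ be a cube with centre $z$ whose side $s$ is a power of $2$, with $B_{2\Gamma s}(z)\subset U$. Suppose $u\ge0$ and $Ku-u\le f$ in $U$. If $H>0$ and $H\ge\min_Qu+s\|f\|_U$, then
$$
\#\{q\subset Q:\langle u\rangle_q>tH\}\le Ct^{-\sigma}s^N\qquad(t>0).
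$$

*Proof.* Normalize so that $H=\delta$. Let $E_j$ be the union of the cells $q\subset Q$ with $\min_qu>M^j$. Fix $j\ge0$, and call a dyadic subcube $Q'$ of $Q$ *heavy* if $|E_{j+1}\cap Q'|>(1-\mu)|Q'|$.

By Lemma 2.2 applied to $u/M^j$, a heavy cube satisfies $\min_{3Q'}u>M^j$. So $Q$ is not heavy, and the parent of a heavy cube lies in $E_j$. Each cell of $E_{j+1}$ is heavy.

The parents of the maximal heavy cubes therefore cover $E_{j+1}$, lie in $E_j$, and are not heavy. Summing over the maximal such parents gives $|E_{j+1}|\le(1-\mu)|E_j|$. Hence $|E_j|\le(1-\mu)^js^N$.

As in (2.3), cells of $Q$ outside $E_j$ satisfy $\langle u\rangle_q\le(M^j+1)/\theta$. The claim follows with $M^{-\sigma}=1-\mu$. ∎

**Proposition 2.4 (Hölder estimate).** There is $\gamma\in(0,1)$ such that, if $|Ku-u|\le f$ in $U$, $B_R(z)\subset U$ and $1\le t\le R$, then
$$
\operatorname*{osc}_{B_t(z)}u\le C(t/R)^\gamma\Big(\operatorname*{osc}_{B_R(z)}u+R\|f\|_U\Big).
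$$

*Proof.* Write $\omega(t)=\operatorname{osc}_{B_t(z)}u$ and $\Gamma'=24\Gamma$. Let $1\le t\le R/\Gamma'$. Choose a cube $Q\supset B_t(z)$ whose side $s\le8t$ is a power of $2$. Proposition 2.3 applies to $Q$, with $B_{\Gamma't}(z)$ in place of $U$.

The functions $u-\min_{B_{\Gamma't}(z)}u$ and $\max_{B_{\Gamma't}(z)}u-u$ are nonnegative in that ball, and their sum is $\omega(\Gamma't)$. One of them, say $v$, has $\langle v\rangle_q\ge\omega(\Gamma't)/2$ for at least half the cells of $Q$. By Proposition 2.3, $\omega(\Gamma't)\le C(\min_Qv+s\|f\|_U)$. Therefore
$$
\omega(t)\le(1-c)\,\omega(\Gamma't)+Ct\|f\|_U.
$$
Iterate, choosing $\gamma\in(0,1)$ with $(\Gamma')^{-\gamma}\ge1-c$. ∎

**Proposition 2.5 (Harnack inequality).** Let $Q$ be as in Proposition 2.3, and suppose each of its cells contains at most $D_1$ points. If $u\ge0$ and $|Ku-u|\le f$ in $U$, then
$$
\max_{B_{s/4}(z)}u\le C(1+D_1e^{-cs})\Big(\min_Qu+s\|f\|_U\Big).
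$$

*Proof.* By homogeneity, assume the last factor is at most $1$. Proposition 2.3 has two consequences.

First, $\langle u\rangle_q\le Cs^{N/\sigma}$ for every $q\subset Q$, so $\max_Qu\le CD_1s^{N/\sigma}$.

Second, a ball $B_t(x)\subset Q$ with $t\ge2\sqrt N$ contains at least $ct^N$ cells, so $\min_{B_t(x)}u\le C(s/t)^{N/\sigma}$.

By Proposition 2.4, we can fix $\eta\in(0,1)$ such that
$$\operatorname*{osc}_{B_{\eta h}(x)}u\le\tfrac12\Big(\max_{B_h(x)}u+1\Big)$$
whenever $h\ge h_0:=2\sqrt N/\eta$ and $B_h(x)\subset Q$. For such balls with $x\in Y$, it follows that
$$
u(x)\le\tfrac12\max_{B_h(x)}u+C(s/h)^{N/\sigma}.
$$
Starting in $B_{s/4}(z)$, apply this successively with $h_j=h_0+s/(16j^2)$ for $1\le j\le J=\lfloor s/(8h_0)\rfloor$. Since $\sum_jh_j\le s/4$, all the balls stay in $Q$. We obtain
$$
\max_{B_{s/4}(z)}u\le C2^{-J}D_1s^{N/\sigma}+C\sum_{j\ge1}2^{-j}j^{2N/\sigma}\le C(1+D_1e^{-cs}).\qquad∎
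$$

## 3. Proof of Theorem 1

For a countable class $\mathcal F$ of bounded functions, put
$$S(\mathcal F)=\sup_{f\in\mathcal F}\Big|\sum_{i=1}^nf(Z_i)-n\int f\phi\Big|.$$
We use two standard facts.

- **(E1)** [14, Theorems 2.6.7 and 2.14.1]. If $\mathcal F$ is a VC-subgraph class of index at most $V$ and $|f|\le F$ for all $f\in\mathcal F$, then $\mathbb ES(\mathcal F)\le C(V)(n\int F^2\phi)^{1/2}$.
- **(E2)** (Talagrand–Bousquet; see [6, Theorem 12.5].) If $|f|\le A$ and $n\int f^2\phi\le v$ for all $f\in\mathcal F$, then, with an absolute constant $C$,
$$\mathbb P\big(S(\mathcal F)>2\mathbb ES(\mathcal F)+C\sqrt{vt}+CAt\big)\le e^{-t}\qquad(t>0).$$

Let $r_1=c_1\min\{1,\ell\}$, where $c_1\in(0,\frac12]$ is chosen below. If $r_1<\varepsilon$, then (a) is trivial and (b) is vacuous for large $C$. So assume $r_1\ge\varepsilon$. In particular $D\ge1$.

Put $h=\varepsilon/((N+2)\sqrt N)$. We apply Section 2 to $Y=X/h$, so in the original variables cells have side $h$. Every cell near the cell of $x$ lies in $B_\varepsilon(x)$. At most $C\varepsilon^{-N}$ cells lie in $\Omega$, because $|\Omega|\le1/\phi_0$.

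**Step 1: linearization and point counts.** Let $u\in\mathcal S_{\mathcal M}(\rho,B_{2R})$. For $x\in X\cap B_{2R}$, the interval $[\mathcal M^-u(x),\mathcal M^+u(x)]$ meets $[-\rho,\rho]$. Since $\mathcal A(x)$ is compact and convex, there is $\nu_x\in\mathcal A(x)$ such that $K_x=\alpha\nu_x+\beta P_x$ satisfies
$$|Ku-u|\le\rho\varepsilon^2.$$
Condition (K1) holds with $L=2\Lambda\varepsilon/h$.

Let $\mathcal G_1$ be the event that every cell contained in $\Omega$ has between $\frac12\phi_0nh^N$ and $2\phi_1nh^N$ points. Chernoff's bound gives $\mathbb P(\mathcal G_1^c)\le C\varepsilon^{-N}e^{-cD}$. On $\mathcal G_1$, condition (K2) holds with $\theta=c(N)\beta\phi_0/\phi_1$ at all $x$ with $B_{2\varepsilon}(x)\subset\Omega$.

**Step 2: the drift in one cell.** For a cell $q$, let $\mathcal F_q$ consist of the functions
$$
y\mapsto\pm\varepsilon^{-1}(y-a)_i\mathbf 1_{B_t(a)}(y),\qquad a\in q\cap\mathbb Q^N,\quad t\in(0,\varepsilon]\cap\mathbb Q,\quad 1\le i\le N.
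$$
Their moduli are bounded by the indicator of the $\varepsilon$-neighbourhood $q^*$ of $q$. Their subgraphs are Boolean combinations of boundedly many polynomial inequalities of degree at most two. Thus the VC index is bounded in terms of $N$.

Write $S_q=S(\mathcal F_q)$. By (E1), $\mathbb ES_q\le C\sqrt D$. Integrating (E2) then gives
$$\mathbb ES_q^N\le CD^{N/2}.\tag{3.1}$$

Let $x\in X\cap q$ with $B_{2\varepsilon}(x)\subset\Omega$. Each component of $F_x(y)=\varepsilon^{-1}(y-x)\mathbf 1_{B_\varepsilon(x)}(y)$ is a bounded pointwise limit of members of $\mathcal F_q$. By symmetry and the Lipschitz bound on $\phi$, $n|\int F_x\phi|\le CD\varepsilon$. Hence $|\sum_iF_x(Z_i)|\le CS_q+CD\varepsilon$.

On $\mathcal G_1$ we have $\#(X\cap B_\varepsilon(x))\ge cD$. So, whatever $\nu_x$ is, the drift in the units of $Y$ satisfies
$$
|b(x)|\le h^{-1}\Big(\tau\varepsilon^2+\Big|\int(y-x)\,dP_x\Big|\Big)\le C\varepsilon+C\frac{S_q}{D}.\tag{3.2}
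$$

**Step 3: the $L^N$ norm of the drift.** Fix a cell $q_0\subset\Omega$, and let $\mathcal Q$ be the family of cells within distance $r_1$ of $q_0$. Then $\#\mathcal Q\le C(r_1/\varepsilon)^N$. Put $\Sigma=(\sum_{q\in\mathcal Q}S_q^N)^{1/N}$. By (3.1),
$$\mathbb E\Sigma\le C(r_1/\varepsilon)\sqrt D\le Cc_1D.$$

By duality, $\Sigma=S(\mathcal F)$, where $\mathcal F$ consists of all sums $\sum_{q\in\mathcal Q}a_qf_q$ with $f_q\in\mathcal F_q$, rational $a_q\ge0$ and $\sum a_q^{N/(N-1)}\le1$. Since $N\ge2$, we have $\sum a_q^2\le1$. The sets $q^*$ have bounded overlap, so every $f\in\mathcal F$ satisfies
$$|f|\le C,\qquad n\int f^2\phi\le CD\sum_q a_q^2\le CD.$$
Now (E2) with $t=c_1^2D$ shows that $\Sigma\le Cc_1D$ with probability at least $1-e^{-c_1^2D}$. Here $C$ does not depend on $c_1$.

Let $\mathcal G$ be the intersection of $\mathcal G_1$ with these events, over all $q_0\subset\Omega$. It has the required probability and does not depend on $u$. On $\mathcal G$, let $U=B_t(z)$ satisfy
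$$t\le r_1,\qquad B_{t+2\varepsilon}(z)\subset B_{2R}.\tag{3.3}$$
Then (3.2) gives $\|b\|_{U/h}\le Cr_1+Cc_1\le Cc_1$. Fix $c_1$ so that this is at most $\delta$. Now (K1)–(K3) hold on every such ball.

**Step 4: conclusion.** For (a), we may assume $|x-y|+\varepsilon\le c_1r/2$, since otherwise (1.1) is trivial. Then $U=B_{c_1r}(x)$ satisfies (3.3). Apply Proposition 2.4 with radii $(|x-y|+\varepsilon)/h$ and $c_1r/h$, and with $f=\rho\varepsilon^2$. Since $(r/h)\|f\|_{U/h}\le Cr^2\rho$, this gives (1.1).

For (b), let $s$ be a power of $2$ with $c_1R/2<2\Gamma sh\le c_1R$. If the constant in the lower bound on $R$ is large, then $s$ is large and the factor $1+D_1e^{-cs}$ in Proposition 2.5 is bounded, since $D_1\le CD$.

Given $z\in B_R$, apply that proposition to a cube of side $s$ centred within $\sqrt N$ of $z/h$. The concentric ball of radius $2\Gamma s$ satisfies (3.3) in the original variables. We obtain
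$$\max_{B_{sh/8}(z)}u\le C\Big(\min_{B_{sh/8}(z)}u+R^2\rho\Big).$$
Any two points of $B_R$ are joined by a chain of boundedly many such balls in which consecutive balls share a cell, and hence a data point. This proves (b). ∎

## 4. Proof of Theorem 2

Assume $\alpha>0$ and $\ell\to0$. Let $\mathcal N$ denote $\mathcal M$, or $\mathcal L$ if (1.2) holds. Throughout, $n$ is large, and the terms $o(1)$ are uniform in the spatial variables.

**Proposition 4.1 (traps).** Suppose $D\to\infty$. Let $\Theta\to\infty$ satisfy $\Theta\le D^3$ and $\Theta\ell\to0$. Let $a_n$ be deterministic points in a fixed compact subset of $\Omega$. With probability tending to one, there is $w:X\to[0,1]$ with
$$
\max w=1,\qquad w=0\ \text{ outside }B_{\Theta\ell}(a_n),\qquad \mathcal N^+w\ge-C\ell^{-2}e^{-c\Theta}\ \text{ on }X.
$$

*Proof.* All the events below depend only on the points in $B_{6\Theta\ell}(a_n)$, a ball of probability $p\to0$. The total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ is at most $p$ [5]. We may therefore replace the points in this ball by a Poisson process of intensity $n\phi$.

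Translate by $-a_n$ and divide lengths by $\varepsilon$. We get a Poisson process $Y$ on $B_{6\mathsf R}$, where $\mathsf R=\Theta\sqrt D$. Its intensity is $D\varphi$, where $\varphi(y)=\phi(a_n+\varepsilon y)$ is $C\varepsilon$-Lipschitz. Now $P_x$ is uniform on $Y\cap B_1(x)$, and the tolerance $\tau\varepsilon^2$ becomes $\tau\varepsilon$. Put
$$
s=D^{-1/2},\qquad\lambda=\log D,\qquad\eta=\lambda^{-16},\qquad T=\lceil\lambda^{12}\rceil,
$$
so that $\varepsilon=\ell s$. Let $\mathbb L=\eta\mathbb Z^N$ and $q_z=z+[-\eta/2,\eta/2)^N$.

The number of lattice points in $B_{6\mathsf R}$ and the expected size of $Y$ are at most $D^C$. Since $D^Ce^{-c\lambda^2}\to0$, we can take union bounds of events of probability $Ce^{-c\lambda^2}$ over lattice points and data points. For data points we use the Mecke formula: given a point at $x$, the remaining points form the same Poisson process.

**Step 1: the drift field.** Define
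$$
W(x)=\sum_{y\in Y\cap B_1(x)}(y-x),\qquad d(x)=\frac{W(x)}{\#(Y\cap B_1(x))},\qquad G(z)=\frac{W(z)}{|B_1|\varphi(z)\sqrt D}.
$$
Thus $d(x)$ is the drift of $P_x$. By symmetry, $|\mathbb EW(x)|\le CD\varepsilon=C\ell\sqrt D$ for fixed $x$.

With probability tending to one, the following hold for all $z\in\mathbb L\cap B_{5\mathsf R}$:

1. $\#(Y\cap q_z)=(1+O(\eta))D\varphi(z)\eta^N$;
2. $|G(z)|\le\lambda$;
3. $|W(x)-W(z)|\le(C\ell+\lambda^{-1/2})\sqrt D$ for all $x\in Y$ with $|x-z|\le\lambda^{-3}$.

Indeed, these are Poisson sums with bounded summands. Their variances are at most $CD\eta^N$, $CD$ and $CD\lambda^{-3}$ respectively. Bernstein's inequality bounds each individual failure probability by $Ce^{-c\lambda^2}$. In property 3, the point $x$ itself contributes at most $1$.

By property 1, $\#(Y\cap B_1(x))=(1+O(\eta))|B_1|D\varphi(x)$ on $B_{4\mathsf R}$. Hence
$$
d(x)/s=G(z)+o(1)\qquad\text{for }x\in Y\cap B_{4\mathsf R},\ z\in\mathbb L,\ |x-z|\le\lambda^{-3}.\tag{4.1}
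$$

**Step 2: centred substitutes for $P_x$.** Let $\pi$ be uniform on $\mathbb L\cap B_1$. Call a probability measure on $Y\cap B_2(x)$ *nearly uniform* if a sample $y$ from it can be coupled with $v\sim\pi$ so that $|y-x-v|\le C\eta$ with probability at least $1-C\eta$.

The measure $P_x$ is nearly uniform. Indeed, if $x\in q_z$, $v\in\mathbb L$ and $|v|<1-\sqrt N\eta$, then $P_x(q_{z+v})=(1+O(\eta))\pi(\{v\})$ by property 1.

For each $x\in Y\cap B_{4\mathsf R}$ we construct a nearly uniform $\nu_x$ with $|\int(y-x)\,d\nu_x|\le\tau\varepsilon$ such that, for all $w$,
$$
\varepsilon^2\mathcal N^+w(x)\ge\alpha\int w\,d\nu_x+\beta Pw(x)-w(x).\tag{4.2}
$$

*The case $\mathcal N=\mathcal M$.* By property 1, the convex hull of $Y\cap B_1(x)$ contains $B_{1/2}(x)$. Also $|d(x)|/\eta\le2\lambda s/\eta\to0$. So some probability measure $\nu'$ on $Y\cap B_1(x)$ has barycentre $x-(1-\eta)d(x)/\eta$. Take $\nu_x=(1-\eta)P_x+\eta\nu'$, whose barycentre is exactly $x$.

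*The case $\mathcal N=\mathcal L$.* Fix $v\in\mathbb L$ with $0<|v|<1-\sqrt N\eta$. The cube $x+q_v$ contains at least $c(\eta/\varepsilon)^N$ disjoint balls of radius $\varepsilon/2$. These balls and their reflections through $x$ are all disjoint.

If a ball and its reflection both meet $Y$, they contain an admissible pair. This has probability at least $c(D\varepsilon^N)^2$, because $D\varepsilon^N\le\ell^2\le1$. By independence, (1.2) and $\lambda\le\log n$, the probability of finding no pair is at most
$$\exp(-c\eta^Nn^2\varepsilon^{3N})\le e^{-c\lambda^2}.$$
So, with probability tending to one, for all such $x$ and $v$ there is an admissible pair $(y_v,y_v')$ within $C\eta$ of $(x+v,x-v)$. For the other $v\in\mathbb L\cap B_1$, which have total $\pi$-mass $O(\eta)$, use the pair $(x,x)$. Take
$$\nu_x=\int\tfrac12(\delta_{y_v}+\delta_{y_v'})\,d\pi(v).$$
It is nearly uniform because $\pi$ is symmetric. It satisfies (4.2) and the drift bound because it is an average of admissible pairs.

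**Step 3: the control.** Put
$$
J(x)=(1+s^2|x|^2)^{1/2},\qquad \xi(x)=-\frac{sx}{J(x)},\qquad \chi(t)=\max\{t,\beta t\}=\frac{1+\beta}2t+\frac\alpha2|t|.
$$
The field $\xi$ points inward, is $s$-Lipschitz, and satisfies $1-1/J\le|\xi|\le1$. Define
$$
K_x=\begin{cases}P_x&\text{if }\xi(x)\cdot d(x)\ge0,\\ \beta P_x+\alpha\nu_x&\text{otherwise.}\end{cases}
$$
Each $K_x$ is nearly uniform. Its drift $b$ satisfies
$$
\xi\cdot b\ge s(g-\tau\ell),\qquad\text{where } g=\chi(\xi\cdot d/s),\quad |g|\le2\lambda.\tag{4.3}
$$
The choice $\nu=\delta_x$ gives $\varepsilon^2\mathcal N^+w\ge\beta(Pw-w)$. Together with (4.2), this yields
$$
\varepsilon^2\mathcal N^+w\ge\min\{0,Kw-w\}\qquad\text{on }Y\cap B_{4\mathsf R}.\tag{4.4}
$$

**Step 4: the averaged drift points inward.** We claim that there is a constant $c_0>0$ such that, with probability tending to one,
$$
\frac1T\sum_{j=0}^{T-1}K^jg(x)\ge c_0|\xi(x)|-o(1)\qquad\text{for all }x\in Y\cap B_{2\mathsf R}.\tag{4.5}
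$$

For $z\in\mathbb L\cap B_{4\mathsf R}$, let $g_0(z)$ be $\chi(\xi(z)\cdot G(z))$ truncated to $[-\lambda,\lambda]$. For a unit vector $e$, the variable $e\cdot(G(z)-\mathbb EG(z))$ has variance comparable to $1$ and fourth cumulant $O(1/D)$. Its fourth moment is therefore bounded, and by Hölder's inequality its first absolute moment is at least $c$.

Moreover $|\mathbb EG(z)|\le C\ell$, and truncation changes the expectation by at most $C/\lambda$. Since $\alpha>0$, the formula for $\chi$ gives
$$\mathbb Eg_0(z)\ge c_0|\xi(z)|-o(1).$$

Let $m=T^{-1}\sum_{j<T}\pi^{*j}$ and $\bar g(z)=\sum_vm(\{v\})g_0(z+v)$. By the Berry–Esseen theorem applied to one coordinate, $\pi^{*j}$ gives any unit cube mass at most $C(j+1)^{-1/2}$. So $m$ gives it mass at most $CT^{-1/2}$.

Group the terms of $\bar g(z)$ according to the unit cube $k+[0,1)^N$, $k\in\mathbb Z^N$, that contains $v$. Since $g_0(z')$ depends only on $Y\cap B_1(z')$, groups whose indices are congruent modulo $3$ are independent. Each group is bounded by $\lambda$ times its $m$-mass. The squares of these bounds sum to at most $C\lambda^2T^{-1/2}\le C\lambda^{-4}$. Hoeffding's inequality in each of the $3^N$ classes gives
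$$\mathbb P\big(|\bar g(z)-\mathbb E\bar g(z)|>1/\lambda\big)\le Ce^{-c\lambda^2}.$$
As $Ts\to0$, a union bound shows that, with probability tending to one,
$$\bar g(z)\ge c_0|\xi(z)|-o(1)\qquad\text{for all }z\in\mathbb L\cap B_{3\mathsf R}.$$

Now fix a cloud with all the properties obtained so far. Let $x\in Y\cap B_{2\mathsf R}$ and $x\in q_z$. Couple, one step at a time, the $K$-chain $(x_j)$ started at $x$ with the $\pi$-walk $(z_j)$ started at $z$. Both stay in $B_{3\mathsf R}$ for $T$ steps.

Outside an event of probability $CT\eta$, we have $|x_j-z_j|\le CT\eta\le\lambda^{-3}$ for all $j<T$. In that case $g(x_j)=g_0(z_j)+o(1)$, by (4.1) and property 2. The exceptional event contributes $O(\lambda T\eta)=o(1)$. Thus the left side of (4.5) equals $\bar g(z)+o(1)$, which proves the claim.

**Step 5: the subsolution.** Let $\zeta=\min\{1,c_0/12\}$ and $\Phi=e^{\zeta J}$. Then
$$\nabla\Phi=-\zeta s\Phi\,\xi,\qquad \|D^2\Phi\|\le\zeta s^2\Phi\,(\zeta+1/J).$$
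Steps have length at most $2$. Taylor's formula and (4.3) give
$$
K\Phi-\Phi\le\zeta s^2\Phi\,\big(-g+\tau\ell+3\zeta+3/J\big).
$$
Put $V=T^{-1}\sum_{j<T}K^j\Phi$ on $Y\cap B_{2\mathsf R}$. Over $T$ steps, $\Phi$ and $J$ change by factors $1+O(Ts)$, and $\lambda Ts\to0$. Hence $V=(1+o(1))\Phi$. By (4.5), on $Y\cap B_{\mathsf R}$,
$$
KV-V=\frac1T\sum_{j<T}K^j(K\Phi-\Phi)\le\zeta s^2\Phi\,\big(-c_0|\xi|+3\zeta+3/J+o(1)\big).
$$
The bracket is negative where $J$ exceeds a constant. Elsewhere both the bracket and $\Phi$ are bounded. So $KV-V\le Cs^2$ on $Y\cap B_{\mathsf R}$.

Define $w=(1-2e^{-\zeta\Theta}V)_+$ on $Y\cap B_{2\mathsf R}$, and $w=0$ at all other data points. Since $J\ge\Theta$ for $|x|\ge\mathsf R$, the function $w$ vanishes outside $B_{\mathsf R}$.

Where $w=0$, we have $\mathcal N^+w\ge0$. Where $w>0$, we have $Kw-w\ge-Cs^2e^{-\zeta\Theta}$. Then (4.4) and $s/\varepsilon=1/\ell$ give $\mathcal N^+w\ge-C\ell^{-2}e^{-\zeta\Theta}$.

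Finally, $w\ge1/2$ on the nonempty set $Y\cap B_1$. Divide $w$ by its maximum. ∎

**Proof of Theorem 2.** Let $c_*>0$ be a small constant, chosen in Case 2. By splitting the sequence, it suffices to treat two cases.

*Case 1: $D\ge c_*\log n$.* This includes (1.2). Take $\Theta=\log^2(1/\ell)$. Then $\Theta\ell\to0$. Also $\ell\ge\varepsilon\ge n^{-1/N}$, so $\Theta\le\log^2n\le D^3$.

Apply Proposition 4.1 at the centre of $B$ and at a point at distance $2\Theta\ell$ from it. This gives $w_1,w_2$ with disjoint supports and
$$\mathcal N^+w_i\ge-\rho_n,\qquad \rho_n=C\ell^{-2}e^{-c\Theta}\to0.$$
Put $\underline u=w_1$ and $\overline u=1-w_2$. Then $\underline u\le\overline u$ and $\mathcal N^-\overline u\le\rho_n$. By Brouwer's theorem, there is $u$ with $\underline u\le u\le\overline u$ and
$$u=\max\{\underline u,\min\{Pu,\overline u\}\}.$$

If $Pu(x)\ge u(x)$, then $\mathcal N^+u(x)\ge\beta\varepsilon^{-2}(Pu-u)(x)\ge0$. If $Pu(x)<u(x)$, then $u(x)=\underline u(x)$. Since $u\ge\underline u$, it follows that $\mathcal N^+u(x)\ge\mathcal N^+\underline u(x)\ge-\rho_n$. Symmetrically, $\mathcal N^-u\le\rho_n$.

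Finally, $u=1$ where $w_1=1$ and $u=0$ where $w_2=1$. These points are within $r_n=4\Theta\ell$ of each other.

*Case 2: $D<c_*\log n$.* Let $t=2\Lambda(c_*\log n/n)^{1/N}\ge2\Lambda\varepsilon$. Call a ball $B_{3t}(z)$ *isolating* if it has exactly one data point in $B_t(z)$, none in $B_{2t}(z)\setminus B_t(z)$, and at least one in $B_{3t}(z)\setminus B_{2t}(z)$.

The indicator $u$ of the central point of an isolating ball satisfies $\mathcal M^\pm u=0$ on $X$. So it suffices to find an isolating ball in $B$, and to take $r_n=4t$ and $\rho_n=0$.

The ball $B$ contains at least $cn/\log n$ disjoint balls of radius $3t$. For a Poisson process of intensity $n\phi$, they are isolating independently, each with probability at least
$$\tfrac12\exp(-n\phi_1|B_{2t}|)\ge\tfrac12n^{-1/2},$$
provided $c_*$ is small. The sample $X$ is this process conditioned to have $n$ points, an event of probability at least $cn^{-1/2}$. So the probability that no ball is isolating is at most $C\sqrt n\exp(-c\sqrt n/\log n)\to0$. ∎

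## 5. Complements

**The length $\ell$ is optimal.** Let $\alpha>0$, $D\ge\log n$ and $\ell\to0$, and fix $R$. Then (1.1) fails, with probability tending to one, if $r$ is replaced by $A\ell\le R$ with $A\to\infty$. To see this, run Case 1 with $\Theta=\log^2A$. The left side of (1.1) is $1$, while the right side is at most $C(\Theta/A)^\gamma(1+A^2e^{-c\Theta})\to0$.

**The exponent $n\varepsilon^N$ is optimal.** Let $D\ge1$, let $\varepsilon$ be small, and put $t=2\Lambda\varepsilon$. A fixed ball $B_{3t}\subset B_R$ is isolating with probability at least $ce^{-CD}$. The resulting indicator lies in $\mathcal S_{\mathcal L}(0,\Omega)$ and violates (1.1) once $\varepsilon/r$ is small.

**Tug-of-war with noise.** Suppose that
$$
\Big|\frac\alpha2\Big(\max_{B_\varepsilon(x)}u+\min_{B_\varepsilon(x)}u\Big)+\beta Pu(x)-u(x)\Big|\le\rho\varepsilon^2
$$
at the data points of a set $U$ at distance at least $\varepsilon$ from $\Omega^c$. Outside an event of probability $Cn\varepsilon^{-N}\exp(-cn\varepsilon^{(3N+1)/2})$, every such $u$ lies in $\mathcal S_{\mathcal M}(\rho,U)$, so Theorem 1 applies.

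To prove this, take an $\varepsilon/2$-net of unit vectors $e$. Each cap $\{y\in B_\varepsilon(x):e\cdot(y-x)>\varepsilon-\varepsilon^2/2\}$ has volume at least $c\varepsilon^{(3N+1)/2}$. Outside the stated event, all these caps meet $X$ for all $x\in X\cap U$. The convex hull of $X\cap B_\varepsilon(x)$ then contains $\overline B_{\varepsilon-\varepsilon^2}(x)$.

Let $y$ maximize $u$ in $B_\varepsilon(x)$. Choose a probability measure $\nu'$ on $X\cap B_\varepsilon(x)$ with barycentre $x-(1-\varepsilon)(y-x)$. Then $\nu=\frac12(\delta_y+\nu')$ belongs to $\mathcal A(x)$, and $\int u\,d\nu\ge\frac12(\max u+\min u)$. Thus $\mathcal M^+u(x)\ge-\rho$. The other inequality is symmetric.

For $N=2$ the exceptional probability tends to zero whenever $n\varepsilon^4\gtrsim1$, so no further sampling condition is needed.

**Dimension one.** Section 2 is valid for $N=1$. In Step 3 of Section 3, use $\sum a_q^2\le\#\mathcal Q\le C/\varepsilon$ and take $t=c_1^2D\varepsilon$. Theorem 1 then holds with probability at least $1-C\varepsilon^{-1}e^{-cn\varepsilon^2}$. So the condition $n\varepsilon^{N+2}\gtrsim1$ suffices in this dimension too.
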